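\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\cM{\mathcal{M}}\def\cH{\mathcal{H}}\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}\def\cE{\mathcal{E}}\def\cI{\mathcal{I}}\def\cL{\mathcal{L}}
\def\sN{\mathsf{N}}\def\sP{\mathsf{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}\newcommand{\dft}{\operatorname{def}}

\begin{document}

\title{A multiplicative Jarn\'{\i}k theorem for weakly non-planar manifolds of matrices}
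\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-8ex}

\begin{abstract}
Beresnevich, Kleinbock and Margulis proved that every weakly non-planar analytic manifold $\cM$ of $m\times n$ matrices is strongly extremal. We determine the size of the exceptional sets in their theorem. For all $m$ and $n$, and all $s$ in an explicit interval with right endpoint $\dim\cM$, the multiplicatively $\psi$-approximable points of $\cM$ have $s$-dimensional Hausdorff measure zero or infinity according as a single series converges or diverges. In particular, for small $\ve>0$ the points of multiplicative exponent $1+\ve$ have dimension exactly $\dim\cM-\ve/(2+\ve)$. Nothing is assumed about $\cM$ beyond the hypotheses of the original theorem.
\end{abstract}

{\small\noindent\emph{Key words and phrases}: systems of linear forms, multiplicative approximation, strongly extremal manifolds, Hausdorff measure}

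\section{Introduction}

Let $M_{m,n}$ be the space of real $m\times n$ matrices and let $N=m+n$. We write $\|\cdot\|$ for the Euclidean norm, $\cH^s$ for Hausdorff measure and $\dim$ for Hausdorff dimension, and we put
$$
\Pi(\vv x)=\prod_i|x_i|,\qquad \Pi_+(\vv x)=\prod_i\max\{1,|x_i|\}.
$$
Given a non-increasing $\psi:[1,\infty)\to(0,\infty)$, let $\cW^\times(\psi)$ be the set of $Y\in M_{m,n}$ such that for infinitely many $\vv q\in\Z^n$ there is $\vv p\in\Z^m$ with
\begin{equation}\label{e:psi}
\Pi(Y\vv q+\vv p)<\psi\big(\Pi_+(\vv q)\big).
\end{equation}
For $\psi(h)=h^{-1-\ve}$ this set is denoted by $\cW^\times_\ve$. A submanifold of $M_{m,n}$ is \emph{strongly extremal} if it meets each $\cW^\times_\ve$, $\ve>0$, in a set of volume zero.

Kleinbock and Margulis \cite{KM} proved strong extremality for non-degenerate manifolds of rows or columns. Beresnevich, Kleinbock and Margulis \cite{BKM} treated arbitrary $m$ and $n$ under a condition which they called weak non-planarity. Their work has been followed by criteria for extremality and strong extremality \cite{ABRS,BS} and by extensions to more general measures \cite{DFSU}. These results say that the exceptional sets are null. The next question is raised in \cite[\S7.3]{BKM} and, for columns, in \cite[Problem~S1]{BV}.

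\medskip
\noindent\textbf{Problem: }\emph{How large is $\cM\cap\cW^\times(\psi)$, in the sense of Hausdorff measure and dimension, when $\cM$ is weakly non-planar?}
\medskip

For the ambient space see Bovey and Dodson \cite{BD} and Hussain and Simmons \cite{HS}. For planar curves the dimension was found by Beresnevich and Velani \cite{BV}; see also \cite{BL}. For non-degenerate manifolds of columns, the convergence theorem for Lebesgue measure was recently proved in \cite{BDY} and \cite{CSTY}. When $\min\{m,n\}\ge2$ there are Hausdorff measure results on non-multiplicative approximation for a special class of manifolds \cite{BBB}. We know of no earlier determination of $\dim(\cM\cap\cW_\ve^\times)$ for general weakly non-planar $\cM$, for any $\ve>0$, even for curves in $M_{2,2}$.

In this paper we solve the problem for all $m$, $n$, $\cM$ and $\psi$, and for all Hausdorff measures of sufficiently small positive codimension. Large codimension and Lebesgue measure are not covered; see \S\ref{final}. The difficulty peculiar to matrices is that a tangent vector to $\cM$ can have rank greater than one. The approximations along a short arc then no longer fill a convex body, and they might accumulate on rational subspaces or on rational quadrics. We show that weak non-planarity rules out both.

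The results are stated in \S\ref{results}. In \S\ref{heights} we prove a form of quantitative non-divergence suited to Hausdorff dimension. The two kinds of accumulation are excluded in \S\ref{wnp}, and the proofs are completed in \S\ref{proofs}.

\section{Main results}\label{results}

Following \cite{BKM}, a connected analytic submanifold of $M_{m,n}$ is \emph{weakly non-planar} if it lies in none of the sets
$$
\{Y:\det(AY+B)=0\},\qquad A\in M_{n,m},\quad B\in M_{n,n},\quad \rank(A|B)=n .
$$
We use the same term for an analytic map, defined on a connected open set, whose image lies in none of them. The two earlier results closest to ours are as follows.

\begin{theorem}[{\cite[Theorem 2.3 and Corollary 2.4]{BKM}}]\label{t:bkm}
Weakly non-planar analytic submanifolds of $M_{m,n}$ are strongly extremal.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6]{BV}}]
If $\mathcal C\subset M_{2,1}$ is a $C^3$ curve with non-vanishing curvature, then $\dim(\mathcal C\cap\cW^\times_\ve)=2/(2+\ve)$ for all $\ve>0$.
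\end{theorem}

Put $\delta_0=10^{-5}N^{-8}$.

\begin{theorem}[Main Theorem]\label{t:main}
Let $\cM\subset M_{m,n}$ be a connected weakly non-planar analytic submanifold of dimension $d$, let $0<\delta<\delta_0$, and let $\psi$ be non-increasing. Then
$$
\cH^{d-\delta}\big(\cM\cap\cW^\times(\psi)\big)=
\begin{cases}
0&\text{if }\ \sum_{h\ge1}h^{\delta}\psi(h)^{1-\delta}<\infty,\\[0.5ex]
\infty&\text{if }\ \sum_{h\ge1}h^{\delta}\psi(h)^{1-\delta}=\infty.
\end{cases}
$$
\end{theorem}

Theorem~\ref{t:bkm} is contained in the following consequence.

\begin{corollary}\label{c:dim}
For $\cM$ as above and $0<\ve\le2\delta_0$,
\begin{equation}\label{e:dim}
\dim(\cM\cap\cW^\times_\ve)=d-\frac{\ve}{2+\ve}.
\end{equation}
The points of $\cM\cap\cW^\times_\ve$ that lie in no $\cW^\times_{\ve'}$ with $\ve'>\ve$ form a set of the same dimension.
\end{corollary}

\begin{proof}
For $\psi(h)=h^{-1-\ve}$ the series converges exactly when $\delta<\ve/(2+\ve)$, which gives \eqref{e:dim}. For $\delta=\ve/(2+\ve)$ the measure $\cH^{d-\delta}$ is infinite on $\cM\cap\cW^\times_\ve$ and vanishes on $\cM\cap\cW^\times_{\ve'}$ for each $\ve'>\ve$.
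\end{proof}

The series in Theorem~\ref{t:main} is the one that governs approximation to a single entry of $Y$. The substance of the theorem is that approximations which involve several entries in an essential way are much rarer. To state this, let $\vv t\in\Z_{\ge0}^m$ and $\vv s\in\Z_{\ge0}^n$ have coordinate sums $|\vv t|$ and $|\vv s|$, and put
$$
T=|\vv t|+|\vv s|,\qquad \Delta=|\vv t|-|\vv s| .
$$
An \emph{approximation to $Y$ of type $(\vv t,\vv s)$} is an integer vector $(\vv p,\vv q)$ with $\vv q\ne\vv0$ and
$$
|Y_i\vv q+p_i|\le e^{-t_i}\quad(i\le m),\qquad e^{s_j}\le\max\{1,|q_j|\}<e^{s_j+1}\quad(j\le n),
$$
where $Y_i$ is the $i$-th row of $Y$. The type is \emph{diffuse} if $\max t_i+\max s_j\le0.9\,T$. Let $\cX_\delta$ be the set of $Y$ that have a sequence of approximations with $T\to\infty$ and $\Delta/T\to\delta$. Let $\cX^*_\delta$ be the set of $Y$ that have such a sequence with diffuse types. Both sets are Borel.

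\begin{theorem}\label{t:tech}
Let $0<\delta\le\delta_0$. There is $\kappa=\kappa(N,\delta)>0$ such that, for every weakly non-planar analytic map $F$ from a connected open subset of\/ $\R^d$ to $M_{m,n}$,
$$
{\rm(i)}\ \ \dim F^{-1}(\cX_\delta)\le d-\delta,\qquad\quad{\rm(ii)}\ \ \dim F^{-1}(\cX^*_\delta)\le d-\delta-\kappa .
$$
\end{theorem}

\section{Covolumes on shrinking intervals}\label{heights}

This section is a variant of the non-divergence estimates of \cite{KM}. The concave correction in \eqref{e:Psi} comes from Eskin, Margulis and Mozes \cite{EMM}. The use of submodularity, in particular in Lemma~\ref{l:trap}, is modelled on \cite{ABRS,BS,dS}.

Fix finitely many analytic maps $\vv g$ from an open interval to groups $\GL_\nu(\R)$ with $\nu\le N^2$. We call them \emph{frames}. As $\vv w$ runs over $\bigwedge^j\R^\nu$, a given coordinate of $\vv g(y)\vv w$ runs over a space of functions of dimension at most $D=2^{N^2}$. Let $I$ be a compact interval of length at most $1$ on which the Wronskians of all these spaces have no zeros. Implied constants may depend on $I$ and on the frames.

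Let $f$ be a non-zero function in one of these spaces. By compactness of the unit sphere and Hurwitz's theorem,
\begin{equation}\label{e:zeros}
|f(y)|\asymp\|f\|\prod_\zeta|y-\zeta|\qquad(y\in I),
\end{equation}
where $\zeta$ runs over the $O(1)$ zeros of $f$ in a fixed complex neighbourhood of $I$. Hence, given boundedly many such functions, any interval $J\subset I$ contains a point at which each of them is comparable in absolute value to its supremum on $J$. A \emph{typical point} of $J$ will mean such a point for all the functions under discussion.

For $\vv a\in\R^\nu$ put $g_{\vv a}=\diag(e^{-a_1},\dots,e^{-a_\nu})$. Given $x\in I$ and $r\ge0$, let $J_r=\{y\in I:|y-x|\le e^{-r}\}$. For a rational subspace $W\subset\R^\nu$, let $\vv w$ be the exterior product of a basis of $W\cap\Z^\nu$, and define
$$
\ell(W,\vv a,r)=\log\sup_{y\in J_r}\|g_{\vv a}\vv g(y)\vv w\|,\qquad \ell(\{0\},\vv a,r)=0 .
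$$
Submodularity of covolumes, applied at a typical point, gives
\begin{equation}\label{e:sub}
\ell(W\cap W',\vv a,r)+\ell(W+W',\vv a,r)\le\ell(W,\vv a,r)+\ell(W',\vv a,r)+O(1).
\end{equation}
Taylor's formula and the assumption on the Wronskians give
\begin{equation}\label{e:taylor}
\ell(W,\vv a,r)=\max_{0\le j<D}\big(\log\|g_{\vv a}(\vv g\vv w)^{(j)}(x)\|-jr\big)+O(1).
\end{equation}
Finally, for a large integer $T$, put
\begin{equation}\label{e:Psi}
\Psi(\vv a,r)=\min_W\big\{\ell(W,\vv a,r)+T^{2/3}\dim W\,(\nu-\dim W)\big\}.
\end{equation}

\begin{lemma}\label{l:gaps}
Let $0\le\delta<1$. There is a set $\cE_\delta\subset I$ with $\cH^{1-\delta}(\cE_\delta)=0$ and the following property. If $x\notin\cE_\delta$ and $T$ is large, then $[0,2T]$ can be cut into $O(\sqrt T)$ intervals, some of which are called \emph{gaps}, so that
\begin{itemize}
\item[\rm(a)] the total length $G(r)$ of the gaps inside $[0,r]$ is at most $\delta r+2T^{2/3}$;
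\item[\rm(b)] if $[r',r'']$ lies in one of the intervals that are not gaps, then $\Psi(\vv a,r')\le\Psi(\vv a,r'')+O(1)$ for all frames and all $\vv a$ with $\|\vv a\|_1\le9NT$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h=\lceil\sqrt T\rceil\log2$. For $0\le i\le 2T/h$ divide $I$ into $e^{ih}$ equal intervals, said to be of level $i$. Fix such an interval $J$. Consider all $W$ that attain the minimum in \eqref{e:Psi} for some $x\in J$, some $r\in[ih,(i+1)h]$, and some frame and $\vv a$ as in (b).

We claim that there are $T^{O(1)}$ such subspaces. Fix the frame and confine $\vv a$ to a unit cube. By \eqref{e:taylor}, the expression minimised in \eqref{e:Psi} then depends on $x$, $r$, $\vv a$ only up to $O(h)$. Suppose that $W\ne W'$ are two of the minimisers and have equal dimension. By \eqref{e:sub}, the sum of the values of this expression at $W\cap W'$ and $W+W'$ is at most $2\Psi-2T^{2/3}+O(h)$. This is impossible, and the claim follows.

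Let $Z(J)$ be the set of all zeros, as in \eqref{e:zeros}, of the non-zero coordinates of $\vv g(y)\vv w$ for these $W$. For $x\in J$ let $\gamma$ be the least non-negative integer with $\operatorname{dist}(x,Z(J))\ge e^{-ih-\gamma}$, and put $\gamma_i=\min\{\gamma,h\}$. The gaps are the intervals $[ih,ih+\gamma_i]$. Let $ih+\gamma_i\le r'<r''\le(i+1)h$ and let $W$ attain $\Psi(\vv a,r'')$. Then \eqref{e:zeros} gives $\ell(W,\vv a,r')\le\ell(W,\vv a,r'')+O(1)$. This proves (b).

At most $T^{O(1)}e^{h-\gamma_i}$ subintervals of $J$ of the next level contain a point with a prescribed value of $\gamma_i$. Hence the points with $\gamma_0+\dots+\gamma_{i-1}\ge\delta ih+T^{2/3}$ are covered by
$$
T^{O(\sqrt T)}e^{(1-\delta)ih-T^{2/3}}
$$
intervals of level $i$. The $(1-\delta)$-th powers of their lengths have a finite sum over all $i$ and $T$. So (a) holds for large $T$ outside a set of $\cH^{1-\delta}$ measure zero.
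\end{proof}

For the rest of \S\ref{heights} and in \S\ref{wnp} we fix $x\notin\cE_\delta$, take $T$ large and let $0\le r\le 2T$. Put
$$
\cL(r)=\min\{D\,G(r),\ 10N^3\delta T\}.
$$

\begin{lemma}\label{l:loss}
If $\|\vv a\|_1\le9NT$, then $\min_W\ell(W,\vv a,r)\ge\min_W\ell(W,\vv a,0)-\cL(r)-O(T^{2/3})$.
\end{lemma}

\begin{proof}
The maximum in \eqref{e:taylor} is a convex function of $r$ with slopes in $[-D,0]$. Its total variation on $[0,\infty)$ is at most $\|\vv a\|_1+O(1)\le10NT$. So its slope at $\tau$ is at least $-\phi(\tau)$, where $\phi(\tau)=\min\{D,10NT/\tau\}$. Use this on the gaps and Lemma~\ref{l:gaps}(b) elsewhere. It follows that $\Psi(\vv a,0)-\Psi(\vv a,r)$ is at most $O(\sqrt T)$ plus the integral of $\phi$ over the gaps in $[0,r]$. This integral is at most $D\,G(r)$. Since $\phi$ is non-increasing, Lemma~\ref{l:gaps}(a) and integration by parts also bound it by
$$
\delta\int_0^{2T}\phi+O(T^{2/3})\le10N\delta T(1+\log D)+O(T^{2/3}).
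$$
It remains to note that $1+\log D\le N^2$ and $\Psi=\min_W\ell+O(T^{2/3})$.
\end{proof}

A \emph{tolerance at $r$} is a number $M=\mu T\ge1.1\,\cL(r)$, where $0<\mu<1/(10N^3)$ does not depend on $T$. For large $T$ the total loss in Lemma~\ref{l:loss} is then less than $M$.

\begin{lemma}\label{l:trap}
Let $M$ be a tolerance at $r$. Let $\vv c\le\vv c^0$ coordinatewise, both with $\|\cdot\|_1\le8NT$, and suppose that $\min_W\ell(W,\vv c^0,0)\ge-M$. Then every rational subspace $S$ with $\ell(S,\vv c,r)\le M$ lies in a rational subspace $Z$ with $\ell(Z,\vv c,0)\le5\nu M$. Moreover, if $0\le\tau\le r$ and $y$ is a typical point of $J_\tau$, then
\begin{equation}\label{e:trap}
\|g_{\vv c}\vv g(y)X\|\ll e^{6N^2M}\|g_{\vv c^0}\vv g(y)X\|\qquad\text{for all }X\in Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ minimise $\ell(Z,\vv c,0)-5M\dim Z$. Comparison with $\{0\}$ gives $\ell(Z,\vv c,0)\le5\nu M$. By Lemma~\ref{l:loss}, $\ell(W,\vv c,r)\ge\ell(W,\vv c^0,r)\ge-2M$ for all $W$. So \eqref{e:sub} gives
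$$
\ell(Z+S,\vv c,r)\le\ell(Z,\vv c,0)+3M+O(1).
$$
On the other hand, Lemma~\ref{l:loss} applied to $\vv c+(5M,\dots,5M)$ gives
$$
\ell(Z+S,\vv c,r)\ge\ell(Z,\vv c,0)+5M\dim\big((Z+S)/Z\big)-M .
$$
Hence $S\subset Z$. Next, $\ell(Z,\vv c,\tau)-\ell(Z,\vv c^0,\tau)\le5\nu M+2M\le6N^2M$. The map $g_{\vv c}g_{\vv c^0}^{-1}$ shortens no vector. So it stretches each vector of a subspace by no more than it stretches the volume on that subspace. This gives \eqref{e:trap}.
\end{proof}

\section{Consequences of weak non-planarity}\label{wnp}

In this section $F$ is a weakly non-planar analytic curve. Its submatrices and their transposes are weakly non-planar too \cite[Corollary 4.2 and Lemma 5.2]{BKM}, and everything below applies to them with the same $N$. Only finitely many frames will be constructed from all these curves. They are defined off a discrete set, and we apply \S\ref{heights} to the whole collection on a suitable interval $I$.

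The use of a copy of $\SL_2$ attached to the tangent line goes back to Shah \cite{Sh}. Following an invariant object in an auxiliary representation is the linearisation method of Dani and Margulis \cite{DM}.

\subsection{Preliminaries}

Write $u_Y(\vv p,\vv q)=(Y\vv q+\vv p,\vv q)$ and $E_y=\{(\vv p,\vv q):F(y)\vv q+\vv p=\vv0\}$. Let $\pi^+$ be the projection of $\bigwedge^j\R^{m+n}$ onto the span of those $\vv e_K$ for which $K\subset\{1,\dots,m\}$ or $K\supset\{1,\dots,m\}$. It is shown in \cite[\S4]{BKM} that
\begin{equation}\label{e:wnp}
\sup_{y\in I}\|\pi^+u_{F(y)}\vv w\|\gg\|\vv w\|\qquad\text{for all decomposable }\vv w .
\end{equation}
Thus, for each real subspace $W$ and all but finitely many $y\in I$,
\begin{equation}\label{e:transv}
\dim(W\cap E_y)=\max\{0,\dim W-m\}.
\end{equation}

A frame is \emph{standard} if it has the form $\vv g=\diag(L,R^{-1})\,u_F$ with $L(y)\in\GL_m(\R)$ and $R(y)\in\GL_n(\R)$. A vector $\vv a\in\R^{m+n}$ is \emph{signed} if its first $m$ entries are $\le0$ and its last $n$ entries are $\ge0$. Write $\Sigma(\vv a)=\sum a_i$. For standard $\vv g$, signed $\vv a$ and $\vv w\in\bigwedge^j\R^{m+n}$ we have
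\begin{equation}\label{e:top}
\|g_{\vv a}\vv g(y)\vv w\|\gg\|\pi^+u_{F(y)}\vv w\|\times
\begin{cases}1&\text{if }j\le m,\\ e^{-\Sigma(\vv a)}&\text{if }j\ge m.\end{cases}
\end{equation}

\begin{lemma}\label{l:generic}
For almost every $y\in I$ the following holds as $T\to\infty$. If $\vv g$ is standard and $\vv b$ is signed, with $\Sigma(\vv b)=0$ and $\|\vv b\|_1\le2T$, then $g_{\vv b}\vv g(y)=B\gamma$ with $\gamma\in\GL_{m+n}(\Z)$ and $\|B^{\pm1}\|\le e^{o(T)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:loss} at a point $y\notin\cE_0$, with $\delta=0$ and $r=2T$. On $J_{2T}$ the norms in question vary by a bounded factor. By \eqref{e:wnp} and \eqref{e:top}, the non-zero vectors of $g_{\vv b}\vv g(y)\Z^{m+n}$ therefore have length at least $e^{-o(T)}$. The covolume of this lattice is $\asymp1$, so a reduced basis provides $B$.
\end{proof}

In particular, for the frame and weights induced by $\vv g$ and $\vv b$ on $\operatorname{End}(\R^{m+n})$ or on $\R^{m+n}\otimes\R^{m+n}$, every rational subspace has $\ell\ge-o(T)$ at $r=0$.

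We also need a fact about representations of $\SL_2(\R)$. Let $d_\tau=\diag(e^{\tau/2},e^{-\tau/2})$ and $n_\xi=\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$. For $\vv w$ in a fixed finite-dimensional representation, let $\vv w^\sharp$ be its component in the sum of the non-trivial irreducible summands. If $\xi$ runs over a subinterval of $[-1,1]$ of length at least $1$, then
\begin{equation}\label{e:sl2}
\sup_\xi\|d_\tau n_\xi\vv w\|\gg\|\vv w\|+e^{\tau/2}\|\vv w^\sharp\|\qquad(\tau\ge0).
\end{equation}
Indeed, in an irreducible summand the highest weight coordinate of $n_\xi\vv w$ is a polynomial in $\xi$ whose coefficients are non-zero multiples of the coordinates of $\vv w$.

For a set $\cI$ of indices, $\sN_\cI$ denotes the matrix that sends $\vv e_{m+i}$ to $\vv e_i$ for $i\in\cI$ and kills the other basis vectors. The matrices $\sN_\cI$ and $\sN_\cI^t$ generate the Lie algebra of a copy $\SL_2(\cI)$ of $\SL_2(\R)$. Elements of Lie algebras act on tensors as derivations, and this action is written with a dot.

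\subsection{Rational subspaces}\label{subspaces}

Fix a type $(\vv t,\vv s)$ with $|\vv t|,|\vv s|\ge T/3$, and put $\vv a^0=(-\vv t,\vv s)$. Apply Gaussian elimination to $F'$ over the field of meromorphic functions. At each step take as pivot a non-zero entry $(i,j)$ of the remaining matrix with $t_i+s_j$ maximal. After relabelling the rows and columns we obtain $L$, $R$ and $k_0$ with
$$
LF'R=\begin{pmatrix}I_{k_0}&0\\0&0\end{pmatrix},\qquad \rho_1\ge\dots\ge\rho_{k_0},\quad\text{where }\rho_i=t_i+s_i .
$$
Note that $\sum\rho_i\le T$. No entry of $F$ is constant, so $t_1=\max t_i$ and $s_1=\max s_j$, and both are at least $T/(3N)$. Let $\vv g$ be the standard frame given by $L$ and $R$. A pivot row is added only to rows with $t_i$ no larger than its own, and likewise for columns. Therefore
\begin{equation}\label{e:same}
\|g_{\vv a^0}\vv g(y)\vv w\|\asymp\|g_{\vv a^0}u_{F(y)}\vv w\| .
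\end{equation}

Put $\eta=1/(100N^2)$. Call $\vv a$ \emph{admissible} if $\|\vv a-\vv a^0\|_1\le T/(10N)$ and $\vv a$ differs from $\vv a^0$ only in positions $i$ and $m+i$ with $\rho_i\ge\rho_1-\eta T$. For such $i$ we have $t_i,s_i\ge T/(4N)$. So $\vv a$ is signed, and its entries in these positions have absolute value at least $T/(7N)$. For admissible $\vv a$ and $|y-y'|\le2e^{\eta T-\rho_1}$,
\begin{equation}\label{e:lin}
g_{\vv a}\vv g(y')=B\,g_{\vv a}\exp\big((y'-y)\sN_{\{1,\dots,k_0\}}\big)\vv g(y)\qquad\text{with }\|B^{\pm1}\|\ll1 .
\end{equation}
Indeed, before conjugation by $g_{\vv a}$ the error is $O(|y-y'|)$ in the diagonal blocks and $O(|y-y'|^2)$ in the upper right block. Conjugation multiplies these by at most $e^{\max\{t_1,s_1\}+T/(10N)}$ and $e^{\rho_1+T/(10N)}$ respectively.

Call a subspace \emph{flat} if its non-zero vectors satisfy $\|\vv q\|<\|\vv p\|/(2+2\sup_I\|F\|)$. A flat rational $W$ has $\|\pi^+u_{F(x)}\vv w\|\gg1$. In the opposite direction,
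\begin{equation}\label{e:nonflat}
\ell(W,\vv a,0)\ge T/(5N)\quad\text{if $\vv a$ is admissible, $\dim W\le m$ and $W$ is not flat.}
\end{equation}
To see this, let $W$ be any real non-flat subspace of dimension at most $m$. It contains a vector with $\vv q\ne\vv0$, and the first coordinate of $F(y)\vv q+\vv p$ is not identically zero. Together with \eqref{e:transv}, this shows that $u_{F(y)}\vv w$ has a non-zero coordinate of index $K$ with $1\in K\subset\{1,\dots,m\}$, for some $y$. Non-flat subspaces form a compact set, so this coordinate can be made $\gg\|\vv w\|$. Now \eqref{e:same} gives $\ell(W,\vv a^0,0)\ge t_1-O(1)$, and \eqref{e:nonflat} follows.

The point of the next statement is that the loss in Lemma~\ref{l:loss} disappears.

\begin{proposition}\label{p:sub}
Let $\rho_1-\eta T\le r\le\rho_1$ and let $M$ be a tolerance at $r$. Suppose that $\vv a$ differs from $\vv a^0$ only in positions $i$ and $m+i$ with $\rho_i\ge r$, and that
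$$
\Sigma(\vv a)=0,\qquad\|\vv a-\vv a^0\|_1\le\eta T,\qquad a_{m+1}-a_1\ge r+16N^3M .
$$
Then $\ell(W,\vv a,r)\ge-O(1)$ for every rational subspace $W$.
\end{proposition}

\begin{proof}
By \eqref{e:top} it suffices to show that $\ell(W,\vv a,r)\le O(1)$ implies $\|\pi^+u_{F(x)}\vv w\|\gg1$. Both properties are preserved on passing to $W^\perp$ and to the inverse transpose of $g_{\vv a}\vv g$. Up to signs and the order of coordinates, this replaces $(F,L,R,\vv t,\vv s)$ by $(F^t,R^t,L^t,\vv s,\vv t)$. So we may assume that $0<\dim W\le m$, and it is enough to prove that $W$ is flat. Put $l=8N^2M$ and $\Theta=7N^2M$.

\smallskip
\emph{Step 1: $W$ is almost invariant under $\SL_2$.} For $i\le k_0$ let $\sigma_i=a_{m+i}-a_i$. Then $\sigma_i\le r+2\eta T$, and in particular $16N^3M\le2\eta T$. For $\tau\ge r$ let $\vv b(\tau)$ be obtained from $\vv a$ by raising $a_i$ and lowering $a_{m+i}$ by $(\sigma_i-\tau)/2$ whenever $\sigma_i>\tau$. We have $\Sigma(\vv b(\tau))=0$ and $\|\vv b(\tau)-\vv a\|_1\le N\eta T$, so $\vv b(\tau)$ is admissible.

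Suppose that no $\sigma_i$ lies in $(\tau,\tau')$, and let $\cI=\{i:\sigma_i\ge\tau'\}$. For $y,y'\in J_r$ with $|y-y'|\le e^{-\tau}$, \eqref{e:lin} gives
$$
g_{\vv b(\tau')}\vv g(y')=B\,d_{\tau'-\tau}\,n_\xi\;g_{\vv b(\tau)}\vv g(y),\qquad\xi=e^\tau(y'-y),\quad\|B^{\pm1}\|\ll1,
$$
where $d$ and $n$ are taken in $\SL_2(\cI)$. Since $\vv b(\tau)=\vv a$ for large $\tau$, at most $N$ applications of \eqref{e:sl2} show that $\ell(W,\vv b(\tau),r)\le O(1)$ for all $\tau\ge r$.

As $\sigma_1\ge r+2Nl$, we can choose $\tau\ge r$ and $\tau'=\tau+2l\le\sigma_1$ as above. Fix the corresponding $\cI$, which contains $1$. Write $\vv b=\vv b(\tau)$, $\vv w_y=g_{\vv b}\vv g(y)\vv w$ and $W_y=g_{\vv b}\vv g(y)W$. By \eqref{e:sl2}, $\|\vv w_y\|\ll1$ and $\|\vv w_y^\sharp\|\ll e^{-l}$ on $J_r$. By \eqref{e:wnp}, \eqref{e:top} and Lemma~\ref{l:loss}, $\|\vv w_y\|\gg e^{-M}$ at a typical point of $J_r$.

For a matrix $A$ and a subspace $V$, let $\dft(A,V)$ be the Hilbert--Schmidt norm of the map $V\to V^\perp$ induced by $A$. If $\vv v$ is a unit multivector representing $V$, then $\dft(A,V)$ is the distance from $A\cdot\vv v$ to $\R\vv v$. It is also the norm of the functional $X\mapsto\tr(AX)$ on
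$$
S(V)=\{X\in\operatorname{End}(\R^{m+n}):XV=0,\ \operatorname{im}X\subset V\}.
$$
At a typical point of $J_r$, both $\sN_\cI$ and $\sN_\cI^t$ have defect $O(e^{M-l})$ on $W_y$. Hence so does their product $\sP=\sN_\cI^t\sN_\cI$, which is the projection onto the span of the $\vv e_{m+i}$, $i\in\cI$. Thus
\begin{equation}\label{e:def}
\dft(\sP,W_y)\ll e^{-\Theta}\qquad\text{at a typical point of }J_r .
\end{equation}

\smallskip
\emph{Step 2: almost invariance persists on longer intervals.} On $\operatorname{End}(\R^{m+n})$ consider the frame $X\mapsto\vv gX\vv g^{-1}$, with the coordinate $(m+1,m+1)$ replaced by $\tr(\sP\,\vv gX\vv g^{-1})$. Let $\vv c^0=(b_i-b_j)_{i,j}$, and let $\vv c$ be obtained by lowering the weight of the new coordinate from $0$ to $-\Theta$. By Lemma~\ref{l:generic}, $\min_Z\ell(Z,\vv c^0,0)\ge-M$.

For the weights $\vv c^0$, the integer points of $S(W)$ have covolume $\asymp\|\vv w_y\|^{m+n}$. With \eqref{e:def} this gives $\ell(S(W),\vv c,r)\le O(1)$. So Lemma~\ref{l:trap} applies, and \eqref{e:trap} holds for all $X\in S(W)$. That is, for every $\tau\in[0,r]$,
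\begin{equation}\label{e:def2}
\dft(\sP,W_y)\ll e^{6N^2M-\Theta}\le e^{-M}\qquad\text{at a typical point of }J_\tau .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} The operator $\sP\cdot$ on an exterior power is symmetric with integer eigenvalues. So if $\dft(\sP,W_y)\le\ve$, then $\|\sP\cdot\vv w_y\|/\|\vv w_y\|$ is at most $2\ve$ or at least $1-2\ve$. Consider the continuous function
$$
\chi(\tau)=\sup_{y\in J_\tau}\|\sP\cdot\vv w_y\|\Big/\sup_{y\in J_\tau}\|\vv w_y\|,\qquad0\le\tau\le r .
$$
By \eqref{e:def2}, each of its values is either $\ll e^{-M}$ or $\gg1$. At a typical point of $I$, \eqref{e:wnp} shows that $\|\vv q\|\ll\|F(y)\vv q+\vv p\|$ on $W$. So $\sP$ has norm $O(e^{-T/(7N)})$ on $W_y$ there, and $\chi(0)=o(1)$. By continuity $\chi(r)=o(1)$, and then \eqref{e:def} gives $\chi(r)\ll e^{-\Theta}$.

Hence the admissible vector $\vv b^-=\vv b-\Theta\vv e_{m+1}$ satisfies $\ell(W,\vv b^-,r)\le O(1)$. By \eqref{e:wnp} and \eqref{e:top}, Lemma~\ref{l:trap} applies with $\vv c=\vv c^0=\vv b^-$. It gives $Z\supset W$ with $\ell(Z,\vv b^-,0)\le5NM$. If $\dim Z\ge m$, then \eqref{e:wnp} and \eqref{e:top} would give $\ell(Z,\vv b^-,0)\ge\Theta-O(1)$, which is too large. So $\dim Z<m$, and $Z$ is flat by \eqref{e:nonflat}. Therefore $W$ is flat.
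\end{proof}

\subsection{Rational quadrics}

Now let $m=k\ge2$ and $F=(F_1|F_0)$, where $F_1$ is a $k\times k$ block with $\det F_1'\ne0$ on $I$. The block $F_0$ may be empty. Split $\vv q=(\vv q^{(1)},\vv q^{(0)})$ accordingly. The passage to quadratic expressions below is in the spirit of the determinant method \cite{BP}.

\begin{proposition}\label{p:quad}
Fix $0<\theta<1/(4N)$, and put $\Theta=\theta T$ and $M=\Theta/(100N^4)$. If $T$ is large, $T/N\le r\le T/k$ and $M$ is a tolerance at $r$, then no integer vector $\vv v=(\vv p,\vv q)$ satisfies
$$
\|F(x)\vv q+\vv p\|\le e^{-r/2-2\Theta},\qquad\big|\log\|\vv q^{(1)}\|-r/2\big|\le M/3,\qquad\|\vv q^{(0)}\|\le e^{M/3}.
$$
\end{proposition}

\begin{proof}
Suppose that such $r$ and $\vv v$ exist along a sequence $T\to\infty$. Use the standard frame $\vv g$ with $L=(F_1')^{-1}$ and $R=I_n$, and write $\sN=\sN_{\{1,\dots,k\}}$. Let $\vv b_\tau$ have $k$ entries $-\tau/2$, then $k$ entries $\tau/2$, then zeros. Identify $\R^{2k}$ with $\{\vv q^{(0)}=\vv0\}$.

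\smallskip
\emph{Step 1: a small subspace attached to $\vv v$.} For $y\in J_r$ write $g_{\vv b_r}\vv g(y)\vv v=(\vv x,\vv z,\vv q^{(0)})$. This vector has norm $O(e^{M/3})$, and $\|\vv z\|\ge e^{-M/3}$. Taylor's formula gives $\vv x=e^r(y-x)\vv z+O(e^{M/3-2\Theta})$. Hence $\|\vv x\wedge\vv z\|\ll e^{-\Theta}$.

On the tensor square use the frame $\vv g\otimes\vv g$, with each coordinate $X_{i,k+j}$, $i<j\le k$, replaced by $X_{i,k+j}-X_{j,k+i}$. Let $\vv c^0$ be the weights induced by $\vv b_r$. Let $\vv c$ be obtained by lowering the weights of the new coordinates from $0$ to $-\Theta$. Then $\ell(\R\,\vv v\otimes\vv v,\vv c,r)\le M$. By Lemmas~\ref{l:generic} and \ref{l:trap} there is a rational subspace $Z\ni\vv v\otimes\vv v$ that satisfies \eqref{e:trap} and $\ell(Z,\vv c^0,0)\le5N^2M$. Put
$$
V=\{\vv v'\in\R^{2k}:\vv v\otimes\vv v'+\vv v'\otimes\vv v\in Z\}.
$$
We claim that $\dim V\le k+1$. Otherwise, at a typical $y\in J_r$, some non-zero $\vv v'\in V$ has image $(\vv x',\vv0,\vv0)$ with $\vv x'\perp\vv z$. Then \eqref{e:trap} gives $e^\Theta\|\vv x'\|\,\|\vv z\|\ll e^{6N^2M+M/3}\|\vv x'\|$, which is false.

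\smallskip
\emph{Step 2: $V$ almost contains a curve.} Fix $y$ as in Lemma~\ref{l:generic}. Put $r'=3r/4$ and $H=g_{\vv b_{r'}}\vv g(y)=B\gamma$. For $|y'-y|\le e^{-r'}$, Taylor's formula gives $g_{\vv b_r}\vv g(y')=B'd_{r/4}n_\xi H$, with $\xi=e^{r'}(y'-y)$ and $\|B'^{\pm1}\|\ll1$. Let $\boldsymbol\zeta$ be the primitive multivector of $Z$. By \eqref{e:sl2},
$$
\|H\boldsymbol\zeta\|\ll e^{5N^2M},\qquad\|\sN^t\cdot H\boldsymbol\zeta\|\ll e^{5N^2M-r/8}.
$$
Let $\pi_0(\vv p,\vv q)=\vv q^{(0)}$, so that $\pi_0\gamma^{-1}=\pi_0B$. The linear map
$$
A\mapsto\big(A\cdot\gamma\boldsymbol\zeta,\ \pi_0\gamma^{-1}A\big)
$$
has rank at most $N^2$, and its coefficients are integers of size $O(e^{6N^2M})$. So its non-zero singular values are $\gg e^{-6N^4M}$. It sends $B^{-1}\sN^tB$ to a vector of norm $O(e^{6N^2M-r/8})$. Therefore $B^{-1}\sN^tB$ lies within $O(e^{8N^4M-r/8})$ of its kernel, and $8N^4M-r/8\le-T/(10N)$.

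Conjugating by $\gamma$, we obtain a real matrix $A$ with
$$
A\cdot\boldsymbol\zeta=0,\qquad\pi_0A=0,\qquad HAH^{-1}=\sN^t+o(1).
$$
The first two relations show that $A\vv v\in V$. The third shows that
\begin{equation}\label{e:Av}
e^{-r'}A\vv v=\vv g(y)^{-1}\sN^t\vv g(y)\vv v+o(\|\vv v\|).
\end{equation}

\smallskip
\emph{Step 3: passage to the limit.} Along a subsequence, $V\to V_\infty\subset\R^{2k}$ and $\vv v/\|\vv v\|\to\vv v_\infty$. Here $\dim V_\infty\le k+1$, and $\vv v_\infty=(\vv p_\infty,\vv q_\infty)\in\R^{2k}$ satisfies $F_1(x)\vv q_\infty+\vv p_\infty=\vv0$. Put
$$
\vv f(y)=F_1'(y)^{-1}\big(F_1(y)\vv q_\infty+\vv p_\infty\big),\qquad\vv u(y)=\big(-F_1(y)\vv f(y),\,\vv f(y)\big).
$$
By \eqref{e:Av}, $\vv u(y)\in V_\infty$ for almost all $y$, and hence for all $y\in I$. Since $\vv u'(x)=\vv v_\infty$, we have $\vv v_\infty\in V_\infty$ and $\vv u\not\equiv\vv0$.

Let $E_y$ now refer to $F_1$. Both $\vv u(y)$ and $\vv u'(y)+\vv v_\infty$ lie in $V_\infty\cap E_y$. By \eqref{e:transv}, this intersection has dimension at most one for all but finitely many $y$. So on some interval $\vv u\ne\vv0$ and $\vv u'\in\R\vv u+\R\vv v_\infty$. On this interval $\vv u$ stays in a fixed subspace of dimension at most $2\le k$. That subspace meets every such $E_y$ non-trivially, contrary to \eqref{e:transv}.
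\end{proof}

\section{Proofs of Theorems~\ref{t:tech} and \ref{t:main}}\label{proofs}

\subsection{Theorem~\ref{t:tech} for curves}

It suffices to work on one interval $I$ as in \S\ref{wnp}. Let $\kappa>0$ be small in terms of $N$ and $\delta$. Put $\delta'=\delta-\kappa$ for part (i) and $\delta'=\delta+\kappa$ for part (ii). We apply \S\ref{heights} and \S\ref{wnp} with $\delta'$ in place of $\delta$. Let $x\notin\cE_{\delta'}$. We shall show that $F(x)\notin\cX_\delta$ in case (i) and $F(x)\notin\cX^*_\delta$ in case (ii). This proves (ii), and (i) follows on letting $\kappa\to0$.

Suppose the contrary, and take an approximation $\vv v=(\vv p,\vv q)$ from the corresponding sequence. Let $\lambda=\lfloor\kappa T/(10N)\rfloor$. Delete the rows with $t_i<\lambda$, subtract $\lambda$ from the other $t_i$, and add $\lambda$ to each $s_j$. From now on $F$, $T$, $\Delta$ and the notation of \S\ref{subspaces} refer to the new data. Then
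$$
|\Delta-\delta T|\le\kappa T/2,\qquad|q_1|\ge e^{s_1-\kappa T},\qquad\ell(\R\vv v,\vv a^0,\rho_1)\le-\lambda+O(1),
$$
and in case (ii) also $\rho_1\le0.91\,T$.

Write $G(r,\rho)=\max\{0,G(\rho)-G(r)\}$ and $r^*=\rho_1-\eta T$. For $r^*\le r\le\rho_1$ put
$$
\vv a(r)=\vv a^0+\sum_{i\le k_0}G(r,\rho_i)\,\vv e_i .
$$
This vector is admissible, because Lemma~\ref{l:gaps}(a) and $\sum\rho_i\le T$ give
\begin{equation}\label{e:budget}
\sum_iG(r,\rho_i)\le\delta'T-G(r)+o(T).
\end{equation}

\begin{lemma}\label{l:key}
Let $r^*\le r\le\rho_1$, let $M$ be a tolerance at $r$, and suppose that $\rho_1-r-G(r,\rho_1)\ge16N^3M$. Then $\sum_iG(r,\rho_i)>\Delta$.
\end{lemma}

\begin{proof}
Cut $[r,\rho_1]$ at the points $\rho_i$ and at the endpoints of the intervals of Lemma~\ref{l:gaps}. We claim that each piece $[r',r'']$ satisfies
$$
\Psi(\vv a(r'),r')\le\Psi(\vv a(r''),r'')+O(1).
$$
Outside the gaps $\vv a(\cdot)$ is constant, and this is Lemma~\ref{l:gaps}(b). Inside a gap let $\cI=\{i:\rho_i\ge r''\}$. The other $\rho_i$ are at most $r'$. So \eqref{e:lin} gives, for every $W$ and $\tau\in[r',r'']$,
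$$
\ell(W,\vv a(\tau),\tau)=\max_{j,K}\Big(\log\big|\big((\sN_\cI\cdot)^j\,\vv g(x)\vv w\big)_K\big|-j\tau-\sum_{i\in K}a_i(\tau)\Big)+O(1).
$$
The coordinate appearing here vanishes unless $\#(K\cap\cI)\ge j$. The corresponding term has derivative $\#(K\cap\cI)-j$ in $\tau$. So the maximum is non-decreasing, and the claim follows.

Summing over the pieces, we find $W$ with $\ell(W,\vv a(r),r)\le-\lambda+o(T)$. Suppose that the lemma fails, so that $\Sigma(\vv a(r))\le0$. Raise the entry $m+1$ of $\vv a(r)$ until the sum is zero. This does not increase $\ell$. The resulting $\vv a$ has $\|\vv a-\vv a^0\|_1=\Delta\le\eta T$ and $a_{m+1}-a_1\ge\rho_1-G(r,\rho_1)$. This contradicts Proposition~\ref{p:sub}.
\end{proof}

Since $\delta'\le2\delta_0$, we have $176N^6\delta'<\eta/2$. So Lemma~\ref{l:key} applies with $r=r^*$ and $M=11N^3\delta'T$, and
\begin{equation}\label{e:waste}
\sum_iG(r^*,\rho_i)>\Delta .
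\end{equation}
In case (i) this contradicts \eqref{e:budget}.

In case (ii) we have $\Delta\ge(\delta'-2\kappa)T$, and we analyse the near-equality. By \eqref{e:budget} and \eqref{e:waste}, $G(r^*)\le2\kappa T+o(T)$ and $G(\rho_1)>\Delta/N$. So there is $r\in[r^*,\rho_1]$ with $G(r)=3\kappa T$. By \eqref{e:budget}, the conclusion of Lemma~\ref{l:key} is false at this $r$. As $4D\kappa T$ is a tolerance at $r$, it follows that
$$
\rho_1-r\le G(\rho_1)+64N^3D\kappa T\le\delta\rho_1+O(\kappa T).
$$
Here and in the rest of this subsection the constant in $O(\kappa T)$ depends only on $N$ and $\delta$. Consequently
$$
\max\{0,\rho_i-r\}\le\delta\rho_i-\min\{\delta\rho_i,\,(1-\delta)(\rho_1-\rho_i)\}+O(\kappa T).
$$
By \eqref{e:waste}, the left hand sides add up to at least $\delta T-O(\kappa T)$. As $\sum\rho_i\le T$, the following statements all hold up to errors $O(\kappa T)$:
$$
\textstyle\sum\rho_i=T,\qquad\rho_1-r=\delta\rho_1,\qquad\text{each $\rho_i$ equals $0$ or $\rho_1$}.
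$$
Let $\rho_1,\dots,\rho_k$ be those close to $\rho_1$. Then $k\rho_1=T+O(\kappa T)$, and $k\ge2$ because $\rho_1\le0.91\,T$. Recall that $t_i\le t_1$, $s_i\le s_1$ and $\Delta=\delta T+O(\kappa T)$. Hence, up to $O(\kappa T)$,
$$
s_i=r/2\quad\text{and}\quad t_i=r/2+\delta T/k\quad(i\le k),\qquad s_j=0\quad(j>k).
$$
Also $T/N\le r\le T/k$, since $k\le N/2$. The leading $k\times k$ minor of $F'$ is a product of pivots, so it does not vanish. If $\kappa$ is small enough, the first $k$ rows of $F$ and the vector $(p_1,\dots,p_k,\vv q)$ now contradict Proposition~\ref{p:quad} with $\theta=\delta/(2N)$.\qed

\subsection{Theorem~\ref{t:tech} in general}

We combine a standard fibering argument with the slicing theorem of Marstrand and Mattila \cite[Chapters 8 and 10]{Mat}: if $\sigma>0$ and $E\subset\R^d$ is a Borel set with $\dim E>d-1+\sigma$, then the lines that meet $E$ in dimension greater than $\sigma$ have positive measure. So it suffices to find, near each point, analytic coordinates in which $F$ is weakly non-planar on almost every line.

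Take the point to be the origin. Each function $\det(AF+B)$ lies in the span of $1$ and the minors of $F$. Choose a basis of this span whose Taylor series have distinct lowest monomials, in the lexicographic order with $y_d$ most significant. For a large integer $K$, the basis functions vanish to distinct orders along the curve $(\xi,\xi^K,\dots,\xi^{K^{d-1}})$. In the coordinates $(y_1,y_2-y_1^K,\dots,y_d-y_1^{K^{d-1}})$ this curve is a line. The Wronskian of the basis along a line is analytic in the base point and the direction, and is not identically zero. So the basis stays linearly independent on almost every line, as required.\qed

\subsection{Theorem~\ref{t:main}: convergence}

Let $F$ be a local parametrisation of $\cM$. By monotonicity,
\begin{equation}\label{e:cond}
\sum_{S\ge0}e^{(1+\delta)S}\psi(e^S)^{1-\delta}<\infty .
\end{equation}
Replacing $\psi(h)$ by its maximum with $h^{-\frac{1+\delta}{1-\delta}}(1+\log h)^{-2}$, we may assume that $\psi(h)=h^{-\frac{1+\delta}{1-\delta}+o(1)}$. In \eqref{e:psi} we may take $-\vv p$ to be an integer vector nearest to $Y\vv q$. Each large solution is then an approximation of a type with
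\begin{equation}\label{e:types}
|\vv t|=\lfloor-\log\psi(e^{|\vv s|})\rfloor-m ,
\end{equation}
and these types have $\Delta/T\to\delta$. By Theorem~\ref{t:tech} we may discard the points $x$ with $F(x)\in\cX^*_\delta$ or $F(x)^t\in\cX_{\delta_0}$. So only non-diffuse types remain. We count these by Mahler duality, as Beresnevich and Yang \cite{BY} do for columns.

Up to relabelling, the remaining types have $\rho:=t_1+s_1>0.9\,T$. For large $T$ this gives $t_1,s_1>0.39\,T$, while all other entries are less than $0.1\,T$. The critical set of $F_{11}$ has dimension at most $d-1$. So we may work on a compact cube, in coordinates such that $F_{11}(y)=y_1$.

Let $l=T/5$ and $\vv a=(-\vv t,\vv s)+l\vv e_1$. Call $x$ \emph{good} for $(\vv t,\vv s)$ if the dual of the lattice $g_{\vv a}u_{F(x)}\Z^N$ has no non-zero point in $(-1,1)^N$. If $x$ is not good, there are $\vv q'\in\Z^m\smallsetminus\{\vv0\}$ and $\vv p'\in\Z^n$ with
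$$
\Pi_+(\vv q')\le e^{|\vv t|-l}\le e^{0.31T},\qquad\Pi(F(x)^t\vv q'+\vv p')\le e^{-|\vv s|}\le e^{-0.49T}.
$$
If this happens for arbitrarily large $T$, then $F(x)^t\in\cX_{\delta_0}$. (If one $\vv q'$ recurs infinitely often, then $F(x)^t\vv q'$ has an integer coordinate, and we use the multiples of $\vv q'$.) Hence each remaining $x$ is good for all the types in question with $T$ large.

Fix such a type, and tile the cube by tubes of length $e^{l-\rho}$ in the direction of $y_1$ and of width $e^{-\rho}$. There are $O(e^{d\rho-l})$ tubes. Suppose that a tube contains a good point $x$. Let $\vv v=(\vv p,\vv q)$ be an approximation of this type to $F(y)$, for some $y$ in the tube. Then
$$
|F_i(x)\vv q+p_i|\ll e^{-t_i}+e^{l-t_1},\qquad\text{so}\qquad\|g_{\vv a}u_{F(x)}\vv v\|\ll1 .
$$
By Mahler's theorem, all successive minima of $g_{\vv a}u_{F(x)}\Z^N$ are $O(1)$. Its covolume is $e^{\Delta-l}$, so there are $O(e^{l-\Delta})$ such $\vv v$. For each of them, the function $F_1(y)\vv q$ has derivative $\asymp e^{s_1}$ in $y_1$ and gradient $O(e^{s_1})$. So the corresponding points $y$ of the tube form a set of diameter $O(e^{-\rho})$.

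Write $S=|\vv s|$. The sum of the $(d-\delta)$-th powers of all these diameters is
$$
\ll e^{\delta\rho-\Delta}=e^{(1+\delta)S-(1-\delta)|\vv t|}\,e^{-\delta(T-\rho)}\ll e^{(1+\delta)S}\psi(e^S)^{1-\delta}\,e^{-\delta(T-\rho)}.
$$
By \eqref{e:types}, the type is determined by $S$ and by its entries other than $t_1$ and $s_1$. Those entries add up to $T-\rho$. So the sum over all types converges by \eqref{e:cond}. The Borel--Cantelli lemma for Hausdorff measures completes the proof.\qed

\subsection{Theorem~\ref{t:main}: divergence}

We argue as in \cite[Theorem 5]{BV}. Choose a coordinate box $J\times Q\subset\R\times\R^{d-1}$ on which $F_{11}(y)=y_1$. Let $\Omega$ be the set of $\xi\in J$ such that $|q\xi+p|<\psi(q)$ for infinitely many integer pairs with $q\ge1$. Since $\sum q\,(\psi(q)/q)^{1-\delta}=\infty$, Jarn\'{\i}k's theorem (see \cite{BDV}) gives $\cH^{1-\delta}(\Omega)=\infty$. Taking $\vv q=(q,0,\dots,0)$ shows that $F(\Omega\times Q)\subset\cW^\times(\psi)$. Finally, $\cH^{d-\delta}(\Omega\times Q)=\infty$ by the product inequality for Hausdorff measures.\qed

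\section{Final remarks}\label{final}

\subsection{The range of exponents}
We have not tried to optimise $\delta_0$. For $\ve>2\delta_0$ our results give only
$$
d-\frac{\ve}{2+\ve}\le\dim(\cM\cap\cW^\times_\ve)\le d-\delta_0 .
$$
For columns, \eqref{e:dim} was conjectured for all $\ve$ in \cite{BV}. We make no claim about its validity outside the range of Corollary~\ref{c:dim}.

\subsection{Lebesgue measure}
The case $\delta=0$ is the multiplicative Khintchine--Groshev problem of \cite[\S7.4]{BKM}, for which the expected series is $\sum\psi(h)(\log h)^{N-2}$. It is not settled here. For $\delta>0$ the diffuse types are negligible, and it was enough to estimate them up to factors $e^{o(T)}$. For $\delta=0$ they contribute to the main term.

\subsection{Other measures}
The main theorem of \cite{BKM} also covers pushforwards of Federer measures by good maps. Theorem~\ref{t:main} sharpens it in the setting of analytic manifolds. In that setting it also applies to measures with no regularity at all: if $0<\ve\le2\delta_0$, then $\cW^\times_\ve$ is null for every measure on $\cM$ of lower Hausdorff dimension greater than $d-\ve/(2+\ve)$.

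\end{document}
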